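\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Lnorm}[1]{\lVert#1\rVert_{L_2}}
\newcommand{\HS}[1]{\lVert#1\rVert_{\mathrm{HS}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Range}{Range}

\begin{document}

\title{A short proof of the central limit theorem\\ for projections of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
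Paouris, Pivovarov and Zinn showed that the volume of the projection of
$[-1,1]^N$ onto a Haar-distributed subspace of fixed dimension, normalized
by its mean and standard deviation, is asymptotically Gaussian as
$N\to\infty$. We deduce this from the classical central limit theorem by a
short computation in $L_2$, which also gives the asymptotic variance and a
rate of convergence.
\end{abstract}

\section{Main result}

This note concerns the shadow of the cube $B_\infty^N=[-1,1]^N$ on a random
subspace of fixed dimension $n\gr1$. For $N\gr n$, write $G_{N,n}$ for the
Grassmannian of $n$-dimensional subspaces of $\R^N$ and $\nu_{N,n}$ for its
orthogonally invariant probability measure. Let $E(N)$ have law $\nu_{N,n}$
and put
\begin{equation*}
  Z_N=\abs{P_{E(N)}B_\infty^N},
\end{equation*}
the $n$-dimensional volume of the orthogonal projection of the cube onto
$E(N)$. We give a short proof of the following theorem of G.~Paouris,
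P.~Pivovarov and J.~Zinn \cite{PPZ}.

\begin{theorem}\label{thm:main}
For every fixed $n\gr1$,
\begin{equation}\label{eqn:main}
  \frac{Z_N-\EE Z_N}{\sqrt{\var(Z_N)}}\overset{d}{\rightarrow}\mathcal N(0,1)
  \quad\text{as }N\to\infty.
\end{equation}
\end{theorem}

Our starting point is that of \cite{PPZ}. If $G$ is an $n\times N$ matrix
with independent standard Gaussian columns $g_1,\ldots,g_N$, then $Z_N$ can
be realized as the quotient of
\begin{equation*}
  X_N=\abs{GB_\infty^N}\qquad\text{by}\qquad Y_N=\det(GG^*)^{1/2},
\end{equation*}
and the quotient is independent of $Y_N$. This fact is also behind
B.~Tsirelson's Gaussian formula for intrinsic volumes \cite{Tsirelson}. The
numerator is a multiple of a U-statistic, a point of view that goes back to
R.~Vitale \cite{Vitale}.

The difficulty is that $X_N$ and $Y_N$ have relative fluctuations of the same
order, and that (\ref{eqn:main}) calls for control of the variance of their
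quotient. In \cite{PPZ} the quotient is expanded with random coefficients,
and W.~Hoeffding's limit theorems for U-statistics are applied. The variance
is then recovered by uniform integrability. This requires higher moments of
$X_N$ and $Y_N^2$, obtained from a randomization inequality
\cite[Theorem 3.5.3]{dlPG}, and negative moments of $Y_N$. Independence of
$Y_N$ and $Z_N$ enters only through the formula $\EE Z_N=\EE X_N/\EE Y_N$.

All of these tools can be dropped if independence is applied to the error
term instead. Rescale the three variables so that they are close to $1$, and
call them $x=yz$, $y$ and $z$. Then
\begin{equation*}
  z-1=(x-y)-(y-1)(z-1).
\end{equation*}
The last term is a product of two \emph{independent} factors, so its
$L_2$-norm is the product of their $L_2$-norms, and each of these is of order
$N^{-1/2}$. Thus the quotient may be replaced by the difference $x-y$, with
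an error of order $1/N$ in $L_2$. A count of pairs of subsets linearizes $x$
to the same accuracy, and Taylor's formula linearizes $y$. The outcome is
that $z$ is an average of i.i.d.\ variables up to a negligible error in
$L_2$, which settles the limit law and the variance at once. The only limit
theorem needed is the classical one for i.i.d.\ sums.

The case $n=1$ of the central limit theorem was found independently by
Z.~Kabluchko, A.~Litvak and D.~Zaporozhets \cite{KLZ}. For general $n$, a
second approach is due to J.~Prochno, C.~Th\"ale and P.~Tuchel \cite{PTT}. It
goes through a functional central limit theorem in $C(S^{n-1})$ for sums over
the columns of a random element of the Stiefel manifold, and it covers
projections and sections of $\ell_p^N$-balls as well. Their Theorem~A centers
and scales by explicit constants, so passing from it to (\ref{eqn:main})
requires convergence of moments in addition. We recover their constants for
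the cube in Corollary~\ref{cor:constants}. For random sections of small
codimension, see \cite{APS}.

\section{Preliminaries}

The Euclidean norm is denoted by $\norm{\cdot}_2$ and the Hilbert--Schmidt
norm of a matrix by $\HS{\cdot}$. For a random variable $\eta$ we set
$\Lnorm{\eta}=(\EE\eta^2)^{1/2}$, and we write $\eta_N=O_2(a_N)$ to mean
$\Lnorm{\eta_N}=O(a_N)$ as $N\to\infty$. The letters $I$ and $J$ always
denote $n$-element subsets of $\{1,\ldots,N\}$.

\subsection{Zonotopes}

If $A$ is an $n\times N$ matrix and $A_I$ is its submatrix with columns
indexed by $I$, then the zonotope $AB_\infty^N$ has volume
\begin{equation}\label{eqn:zonotope}
  \abs{AB_\infty^N}=2^n\sum_I\abs{\det A_I}.
\end{equation}
This classical formula can be found in \cite{Shephard}, \cite{McMullen}.

\subsection{Moments of averages}

If $\eta_1,\eta_2,\ldots$ are i.i.d.\ and centered, $k$ is a positive integer
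and $\EE\eta_1^{2k}<\infty$, then
\begin{equation}\label{eqn:moments}
  \EE\Bigl(\frac1N\sum_{i=1}^N\eta_i\Bigr)^{2k}=O(N^{-k}).
\end{equation}
Indeed, when the power of the sum is expanded, a term in which some index
occurs exactly once has mean zero. Every other term involves at most $k$
distinct indices. There are $O(N^k)$ of these, and each has mean at most
$\EE\eta_1^{2k}$ by H\"older's inequality.

\section{U-statistics and quotients}

\subsection{The linear part of a U-statistic}

The first of our two tools is Hoeffding's projection estimate
\cite{Hoeffding}. We give its proof, which takes a few lines.

\begin{proposition}\label{prop:Ustat}
Let $g_1,g_2,\ldots$ be i.i.d.\ random vectors, let $h$ be a symmetric
measurable function of $n$ vectors, and put $h_I=h((g_i)_{i\in I})$. Suppose
that $\EE h_I=1$ and $\EE h_I^2<\infty$. Set $u_i=\EE[h_I\,|\,g_i]-1$, where
$I$ is any set containing $i$. Then
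\begin{equation*}
  \binom Nn^{-1}\sum_I h_I=1+\frac nN\sum_{i=1}^N u_i+O_2(N^{-1}).
\end{equation*}
\end{proposition}

\begin{proof}
Put $r_I=h_I-1-\sum_{i\in I}u_i$. Each index lies in a fraction $n/N$ of the
sets $I$, so the error term is $\binom Nn^{-1}\sum_I r_I$, and its second
moment is the average of $\EE r_Ir_J$ over all pairs $(I,J)$.

By construction, $\EE r_I=0$ and $\EE[r_I\,|\,g_i]=0$ for $i\in I$. The
variables $r_I$ and $r_J$ are independent if $I\cap J=\emptyset$, and they
are conditionally independent given $g_i$ if $I\cap J=\{i\}$. In both cases
$\EE r_Ir_J=0$. The pairs sharing at least two indices make up a fraction at
most $\binom n2(n/N)^2$ of all pairs. For these,
$\abs{\EE r_Ir_J}\ls\EE r_{\{1,\ldots,n\}}^2$, which is finite and does not
depend on $N$.
\end{proof}

\subsection{Quotients independent of the denominator}

When a quotient is independent of its denominator, its moments are quotients
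of moments. This is an old device in statistics; see \cite{CS} for its
history. Applied to the remainder in the first-order expansion of the
quotient, it gives an exact formula for the error.

\begin{proposition}\label{prop:quotient}
Let $y,z\in L_2$ be independent, with $\Lnorm{y}>0$, and let $x=yz$. Then
\begin{equation*}
  \Lnorm{(z-1)-(x-y)}=\frac{\Lnorm{y-1}\,\Lnorm{x-y}}{\Lnorm{y}}.
\end{equation*}
\end{proposition}

\begin{proof}
We have $x-y=y(z-1)$ and $(x-y)-(z-1)=(y-1)(z-1)$. By independence, these
have $L_2$-norms $\Lnorm{y}\Lnorm{z-1}$ and $\Lnorm{y-1}\Lnorm{z-1}$,
respectively. Eliminating $\Lnorm{z-1}$ gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

From now on $g_1,g_2,\ldots$ are independent standard Gaussian vectors in
$\R^n$, and $G=[g_1\cdots g_N]$, which has rank $n$ almost surely. Implied
constants depend only on $n$. We begin with the standard factorization
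mentioned in the introduction.

\begin{proposition}\label{prop:splitting}
The subspace $E=\Range(G^*)$ has law $\nu_{N,n}$ and is independent of
$GG^*$. Moreover,
\begin{equation*}
  \abs{GB_\infty^N}=\det(GG^*)^{1/2}\,\abs{P_EB_\infty^N}.
\end{equation*}
\end{proposition}

\begin{proof}
The rows of $V=(GG^*)^{-1/2}G$ form an orthonormal basis of $E$. Hence
$\abs{VB_\infty^N}=\abs{P_EB_\infty^N}$, and the identity follows from
$G=(GG^*)^{1/2}V$.

For a fixed orthogonal $N\times N$ matrix $U$, replacing $G$ by $GU$
preserves the law of $G$, leaves $GG^*$ unchanged and replaces $E$ by $U^*E$.
So for each Borel set $S$ of matrices, the measure
$\PP(GG^*\in S,\ E\in\cdot\,)$ on $G_{N,n}$ is orthogonally invariant. By
uniqueness of the invariant measure, it equals $\PP(GG^*\in S)\,\nu_{N,n}$.
\end{proof}

Theorem \ref{thm:main} involves only the law of each $Z_N$, so we may take
$E(N)=E$. Put $m_n=\EE\norm{g_1}_2$ and
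$\Delta_n=\EE\abs{\det[g_1\cdots g_n]}$. By (\ref{eqn:zonotope}),
$\EE X_N=2^n\binom Nn\Delta_n$. We rescale as follows:
\begin{equation*}
  x_N=\frac{X_N}{\EE X_N},\qquad
  y_N=\frac{Y_N}{N^{n/2}},\qquad
  z_N=\frac{Z_N}{b_N},\qquad\text{where } b_N=\frac{\EE X_N}{N^{n/2}}.
\end{equation*}
By Proposition \ref{prop:splitting}, $x_N=y_Nz_N$ with $y_N$ and $z_N$
independent. We linearize the three variables in turn.

\begin{proposition}\label{prop:X}
$\displaystyle
x_N=1+\frac nN\sum_{i=1}^N\Bigl(\frac{\norm{g_i}_2}{m_n}-1\Bigr)+O_2(N^{-1})$.
\end{proposition}

\begin{proof}
By (\ref{eqn:zonotope}), $x_N$ is the average of
$h_I=\abs{\det G_I}/\Delta_n$ over all $I$. These variables have mean one and
finite second moment. The function
$v\mapsto\EE\abs{\det[v\,g_2\cdots g_n]}$ is orthogonally invariant and
positively homogeneous of degree one, hence a multiple of $\norm{v}_2$. Since
$\EE h_I=1$, it follows that $\EE[h_I\,|\,g_i]=\norm{g_i}_2/m_n$ for
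$i\in I$. Now apply Proposition \ref{prop:Ustat}.
\end{proof}

\begin{proposition}\label{prop:Y}
$\displaystyle
y_N=1+\frac1{2N}\sum_{i=1}^N\bigl(\norm{g_i}_2^2-n\bigr)+O_2(N^{-1})$.
\end{proposition}

\begin{proof}
Let $M=\frac1N\sum_{i=1}^N(g_ig_i^*-\mathrm{Id})$. Then
$y_N=\det(\mathrm{Id}+M)^{1/2}$, and the main term in the statement is
$1+\frac12\tr M$. For a constant $C_n$ depending only on $n$,
\begin{equation*}
  \bigl\lvert\det(\mathrm{Id}+M)^{1/2}-1-\tfrac12\tr M\bigr\rvert
  \ls C_n\bigl(\HS{M}^2+\HS{M}^{2n}\bigr).
\end{equation*}
For $\HS{M}\ls\frac12$ this is Taylor's formula. For $\HS{M}>\frac12$ it
follows from $\det(\mathrm{Id}+M)\ls(1+\HS{M})^n$ and
$\abs{\tr M}\ls n\HS{M}$. Each of the $n^2$ entries of $M$ is an average of
centered i.i.d.\ variables with all moments finite, so (\ref{eqn:moments})
gives $\EE\HS{M}^{2k}=O(N^{-k})$ for each fixed $k$. Taking $k=2$ and $k=2n$
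shows that the right-hand side above is $O_2(N^{-1})$.
\end{proof}

The difference of the two linear parts is the average of the centered i.i.d.\
variables
\begin{equation*}
  \xi_i=n\Bigl(\frac{\norm{g_i}_2}{m_n}-1\Bigr)
        -\frac12\bigl(\norm{g_i}_2^2-n\bigr).
\end{equation*}
Their variance $\sigma_n^2$ is finite. It is also positive, because $\xi_1$
is a non-constant polynomial in $\norm{g_1}_2$, and $\norm{g_1}_2$ has a
density.

\begin{proposition}\label{prop:Z}
$\displaystyle z_N=1+\frac1N\sum_{i=1}^N\xi_i+O_2(N^{-1})$.
\end{proposition}

\begin{proof}
By Propositions \ref{prop:X} and \ref{prop:Y},
$x_N-y_N=\frac1N\sum_{i=1}^N\xi_i+O_2(N^{-1})$, and both $x_N-y_N$ and
$y_N-1$ are $O_2(N^{-1/2})$. In particular, $\Lnorm{y_N}\to1$. Since $z_N$ is
bounded for each $N$ and independent of $y_N$, Proposition
\ref{prop:quotient} applies and gives $z_N-1=x_N-y_N+O_2(N^{-1})$.
\end{proof}

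\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S_N=N^{-1/2}\sum_{i=1}^N\xi_i$, so that $\EE S_N=0$ and
$\Lnorm{S_N}=\sigma_n$. Centering does not increase the $L_2$-norm, so
Proposition \ref{prop:Z} yields
\begin{equation*}
  \sqrt N\,(z_N-\EE z_N)=S_N+O_2(N^{-1/2}).
\end{equation*}
Taking $L_2$-norms, we get
\begin{equation}\label{eqn:variance}
  \sqrt{N\var(z_N)}=\sigma_n+O(N^{-1/2}).
\end{equation}
As $\sigma_n>0$, we may divide the first relation by the second when $N$ is
large:
\begin{equation}\label{eqn:coupling}
  \frac{Z_N-\EE Z_N}{\sqrt{\var(Z_N)}}
  =\frac{z_N-\EE z_N}{\sqrt{\var(z_N)}}
  =\frac{S_N}{\sigma_n}+O_2(N^{-1/2}).
\end{equation}
The error tends to zero in probability, and
$S_N/\sigma_n\overset{d}{\rightarrow}\mathcal N(0,1)$ by the classical central
limit theorem. This proves (\ref{eqn:main}).
\end{proof}

We close with two by-products, neither of which is used above. The constants
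in part (1) agree with those computed in \cite{PTT}. Below, $\Phi$ is the
standard normal distribution function.

\begin{corollary}\label{cor:constants}
Let $\mu_n=2^{n/2}/\Gamma(\frac n2+1)$.
\begin{itemize}
\item[(1)] We have $\sigma_n^2=n^3/m_n^2-n^2-n/2$, and
\begin{equation*}
  \frac{\EE Z_N}{N^{n/2}}=\mu_n+O(N^{-1}),\qquad
  \frac{\var(Z_N)}{N^{n-1}}=\mu_n^2\sigma_n^2+O(N^{-1/2}).
\end{equation*}
\item[(2)] The distribution function $F_N$ of the left-hand side of
(\ref{eqn:main}) satisfies
\begin{equation*}
  \int_{\R}\abs{F_N(t)-\Phi(t)}\,dt=O(N^{-1/2}).
\end{equation*}
\end{itemize}
\end{corollary}

\begin{proof}
Integration in polar coordinates gives
$m_n=\sqrt2\,\Gamma(\frac{n+1}2)/\Gamma(\frac n2)$ and
$\EE\norm{g_1}_2^3=(n+1)m_n$. Hence
\begin{equation*}
  \var(\norm{g_1}_2)=n-m_n^2,\quad
  \cov(\norm{g_1}_2,\norm{g_1}_2^2)=m_n,\quad
  \var(\norm{g_1}_2^2)=2n,
\end{equation*}
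and the formula for $\sigma_n^2$ follows. Gram--Schmidt orthogonalization
shows that $\Delta_n=m_1\cdots m_n=2^{n/2}\Gamma(\frac{n+1}2)/\sqrt\pi$, so
$2^n\Delta_n/n!=\mu_n$ by the duplication formula. Thus
$b_N=\mu_nN^{n/2}(1+O(N^{-1}))$, and the rest of (1) follows from
Proposition~\ref{prop:Z} and (\ref{eqn:variance}).

For (2), let $H_N$ be the distribution function of $S_N/\sigma_n$. The $L_1$
form of the Berry--Esseen theorem for i.i.d.\ sums \cite{Goldstein} states
that $\int\abs{H_N-\Phi}\ls\EE\abs{\xi_1}^3/(\sigma_n^3\sqrt N)$. The
$L_1$-distance between the distribution functions of two random variables
$\eta,\eta'$ is at most $\EE\abs{\eta-\eta'}$, so
$\int\abs{F_N-H_N}=O(N^{-1/2})$ by (\ref{eqn:coupling}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS}
R.~Adamczak, P.~Pivovarov and P.~Simanjuntak, \emph{Limit theorems for the
volumes of small codimensional random sections of $\ell_p^n$-balls}, Ann.
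Probab. \textbf{52} (2024), 93--126.

\bibitem{CS}
D.~Conniffe and J.~E. Spencer, \emph{When moments of ratios are ratios of
moments}, J. Roy. Statist. Soc. Ser. D \textbf{50} (2001), 161--168.

\bibitem{dlPG}
V.~H. de la Pe\~na and E.~Gin\'e, \emph{Decoupling: from dependence to
independence}, Springer, New York, 1999.

\bibitem{Goldstein}
L.~Goldstein, \emph{Bounds on the constant in the mean central limit
theorem}, Ann. Probab. \textbf{38} (2010), 1672--1689.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{A class of statistics with asymptotically normal
distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem{KLZ}
Z.~Kabluchko, A.~E. Litvak and D.~Zaporozhets, \emph{Mean width of regular
polytopes and expected maxima of correlated Gaussian variables},
arXiv:1511.08479.

\bibitem{McMullen}
P.~McMullen, \emph{Volumes of projections of unit cubes}, Bull. London Math.
Soc. \textbf{16} (1984), 278--280.

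\bibitem{PPZ}
G.~Paouris, P.~Pivovarov and J.~Zinn, \emph{A central limit theorem for
projections of the cube}, Probab. Theory Related Fields \textbf{159} (2014),
701--719; arXiv:1210.7012.

\bibitem{PTT}
J.~Prochno, C.~Th\"ale and P.~Tuchel, \emph{Limit theorems for the volume of
random projections and sections of $\ell_p^N$-balls}, arXiv:2412.16054.

\bibitem{Shephard}
G.~C. Shephard, \emph{Combinatorial properties of associated zonotopes},
Canad. J. Math. \textbf{26} (1974), 302--321.

\bibitem{Tsirelson}
B.~S. Tsirelson, \emph{A geometric approach to maximum likelihood estimation
for infinite-dimensional Gaussian location. II}, Theory Probab. Appl.
\textbf{30} (1986), 820--828.

\bibitem{Vitale}
R.~A. Vitale, \emph{Symmetric statistics and random shape}, Proceedings of
the 1st World Congress of the Bernoulli Society, Vol.~1, VNU Sci. Press,
Utrecht, 1987, 595--600.

\end{thebibliography}

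\end{document}
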